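# A two-point proof that stable $s$-minimal cones are flat in dimensions three to seven

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dipierro, Serra, Tsiamis and Valdinoci proved that stable $s$-minimal cones in $\mathbb R^n$, $3\le n\le7$, are half-spaces when $s$ is close to $1$. We give a simpler proof, by a maximum principle for the radius of the largest pair of tangent balls. It uses no sheet separation estimate, no stable Bernstein theorem and no laminations. Stability enters once, with a radial test function.

## 1. Introduction

Throughout, $3\le n\le 7$, $s\in(\frac12,1)$ and $a=1-s$. We write $y=(y',y_n)$, denote balls of $\mathbb R^{n-1}$ by $B'_r$, and set $\mathcal C_r=B'_r\times(-r,r)$ and $\Pi=\{y_n=0\}$. Let $K(z)=c_n\,a\,|z|^{-n-s}$ with $c_n=2(n-1)/|\mathbb S^{n-2}|$. Then, for every quadratic form $S$ on $\mathbb R^{n-1}$,
$$\tfrac12\int_{B'_r}S(h,h)K(h)\,dh=r^a\operatorname{tr}S. \tag{1}$$

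A *cone* is an open set $E\subset\mathbb R^n$, invariant under dilations about a vertex $p$, such that $\Sigma=\partial E\setminus\{p\}$ is a nonempty embedded $C^2$ hypersurface with $E$ locally on one side. Its *link* is $\Gamma=\Sigma\cap\partial B_1(p)$. We write $\nu$ for the outer normal, $A=D\nu$ and $H=\operatorname{tr}A$. The Hilbert–Schmidt and operator norms of $A$ are $|A|$ and $\|A\|$.

The cone is *$s$-minimal* if it is critical for the $s$-perimeter away from $p$. With $\sigma=\mathbf 1_E-\mathbf 1_{E^c}$, this means
$$\operatorname{PV}\int_{\mathbb R^n}\sigma(y)K(y-x)\,dy=0\qquad(x\in\Sigma). \tag{2}$$
It is *stable* if, in addition, the second variation is nonnegative away from $p$. By the second variation formula [11, 14], this means
$$\int_\Sigma V\eta^2\le\frac12\iint_{\Sigma\times\Sigma}(\eta(x)-\eta(y))^2K(x-y)\qquad\text{for all }\eta\in C^1_c(\Sigma), \tag{3}$$
where
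$$V(x)=\int_\Sigma\bigl(1-\nu(x)\cdot\nu(y)\bigr)K(x-y)\,dy .$$

**Theorem 1** ([12, Theorem 1.1]). *There is $s_*\in(0,1)$ such that, for $s\in(s_*,1)$ and $3\le n\le7$, every stable $s$-minimal cone in $\mathbb R^n$ with $C^2$ boundary away from its vertex is a half-space.*

### Previous results

For minimizing cones the theorem is due to Caffarelli and Valdinoci [9]. For stable cones, Cabré, Cinti and Serra [6] proved the case $n=3$, and Chan, Dipierro, Serra and Valdinoci [10] the case $n=4$. The statement fails for $n=8$ (see [11, 12]).

The only proof I know for the full range is that of Dipierro, Serra, Tsiamis and Valdinoci [12]. It starts from the approximation theory of [10] and improves the separation estimate between sheets by a nonlocal iteration. It then uses the stable Bernstein theorems up to $\mathbb R^7$ (see [15]), minimal laminations, and the nonexistence of complete stable minimal hypersurfaces in spheres. It ends with a limiting system for the sheets and Simons' theorem [18].

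### What is new

We deduce Theorem 1 from two bounds on the average of $V$. The first is new and does not assume stability.

**Theorem 2.** *Let $\varepsilon>0$. If $s$ is close enough to $1$, depending only on $\varepsilon$, then every component $\Gamma'$ of the link of a non-flat $s$-minimal cone satisfies*
$$\operatorname{avg}_{\Gamma'}V\ge n-2-\varepsilon .$$

**Proposition 3.** *Let $\varepsilon>0$. If $s$ is close enough to $1$, depending only on $\varepsilon$, then every cone that satisfies (3) for radial $\eta$ has*
$$\operatorname{avg}_\Gamma V\le\tfrac14(n-3)^2+\varepsilon .$$

*Proof of Theorem 1.* For $3\le n\le7$ we have $\frac14(n-3)^2\le n-3$. With $\varepsilon=\frac13$, a non-flat stable cone would satisfy two incompatible bounds. ∎

In particular, stability under radial test functions is enough. As in [12], $s_*$ is not explicit. We do not treat the other results of [12], such as those in $\mathbb R^8$.

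The proof of Theorem 2 rests on the function
$$\kappa(x)=\sup_{y\in\partial E\setminus\{x\}}\frac{2\,|\nu(x)\cdot(x-y)|}{|x-y|^2}. \tag{4}$$
Here $1/\kappa(x)$ is the largest radius for which both open balls tangent to $\Sigma$ at $x$ miss $\partial E$. So $\kappa$ detects curvature and nearby sheets at once. On a classical minimal cone, a two-point computation gives $\Delta_\Gamma\log\kappa+|A|^2\ge n-2$. We need a nonlocal version of this only at a single maximum point, so we never count or separate sheets.

Two-point functions of this kind were used by Andrews [1], Andrews–Langford–McCoy [2] and Brendle [4]. The gradient term that allows us to take logarithms is Brendle's [5]. The classical analogue of Theorem 2 was conjectured by Perdomo [17]. Section 4 adapts two arguments of White [19, 20]. Radial test functions and Hardy's inequality go back to Simons [18] and are also used in [6, 10, 12].

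### Results used

Besides (3), we use textbook facts on linear elliptic equations, the classical monotonicity formula, Simons' identity, and the following three results.

**(A) Smoothness** [3]. A $C^2$ boundary satisfying (2) is $C^\infty$. This is stated in [3] for minimizers, but the proof uses only (2). We use it only qualitatively.

**(B) A Cordes–Nirenberg estimate** [8, Theorems 5.2 and 6.1]. Put $\delta_hw(x)=w(x+h)+w(x-h)-2w(x)$. There are $\eta_0,\alpha,C>0$, independent of $s\in(\frac12,1)$, with the following property. If $|G-1|\le\eta_0$, $w$ is smooth, $|w|\le1$ on $\mathbb R^{n-1}$, and $|\int G(x,h)\,\delta_hw(x)K(h)\,dh|\le1$ in $B_1'$, then $\|w\|_{C^{1,\alpha}(B'_{1/2})}\le C$.

**(C) The extension** [7, 16]. Let $U(\cdot,z)=P_z*\sigma$, where $P_z$ is the probability density proportional to $(|y|^2+z^2)^{-(n+s)/2}$. If $E$ is critical for the $s$-perimeter in $\mathbb R^n$, then
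$$\int_{z>0}z^a\Big[\big(\operatorname{div}Y+\tfrac az\,Y_z\big)|\nabla U|^2-2\,DY(\nabla U,\nabla U)\Big]=0 \tag{5}$$
for every compactly supported $C^1$ field $Y$ on $\{z\ge0\}$ whose component $Y_z$ vanishes at $z=0$. Consequently $t^{s-n}\int_{B_t^+(y)}z^a|\nabla U|^2$ is nondecreasing in $t$, where $B_t^+(y)$ is the half-ball centered at $(y,0)$.

This applies to $s$-minimal cones. Indeed, by homogeneity, cutting $Y$ off at distance $t$ from the vertex costs $O(t^{n-s-1})$, which tends to $0$.

## 2. Proof of Proposition 3

**Lemma 4.** *Let $T$ be the tangent plane at $x\in\Sigma$. Suppose that, on every line orthogonal to $T$, the function $w\ge0$ is a nonincreasing function of the distance to $T$. Then*
$$\int_\Sigma w\le\int_Tw+\int_\Sigma(1-\nu(x)\cdot\nu)\,w .$$

*Proof.* Let $\nu(x)=e_n$. Almost every vertical line crosses $\Sigma$ transversally, and the sign of $\nu_n$ alternates along it. Set aside a positive crossing nearest to $T$. Match each other positive crossing with the adjacent negative crossing in the direction of that one. The matching is injective and does not decrease $w$. By the area formula,
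$$\int_\Sigma(\nu_n)_+w\le\int_Tw+\int_\Sigma(\nu_n)_-w .$$
Now add $\int_\Sigma(1-(\nu_n)_+)w$ to both sides. ∎

Let $p=0$, $N=\mathcal H^{n-2}(\Gamma)$ and $\bar V=\operatorname{avg}_\Gamma V$. Note that $V$ is homogeneous of degree $-1-s$. Fix a nonzero $\eta\in C_c^\infty(0,\infty)$, viewed as a radial function, and a small $\delta>0$.

For $|y-x|<\delta$, the quantity $\frac12(\eta(x)-\eta(y))^2K(x-y)$ is at most
$$w(y)=\tfrac12\big[(\nabla\eta(x)\cdot(y-x))^2+C|y-x|^3\big]K(y-x)\,\mathbf 1_{B_\delta(x)}(y).$$
Since $\nabla\eta(x)$ is tangent to $\Sigma$, Lemma 4 applies. With (1), it gives
$$\int_\Sigma w\le|\nabla\eta(x)|^2+Ca+C\delta^2V(x).$$
The pairs with $|x-y|\ge\delta$ contribute at most $C_\delta aN^2$ to (3). Dividing (3) by $N$, we get
$$\bar V\int_0^\infty\eta^2r^{n-3-s}\,dr\le\int_0^\infty(\eta')^2r^{n-2}\,dr+Ca+C\delta^2\bar V+C_\delta\,aN. \tag{6}$$

To bound $aN$, take a generic grid of small side $\ell$, and let $q$ run over the $O(\ell^{-n})$ cubes that meet $\{1\le|x|\le2\}$. The areas $m_q=\mathcal H^{n-1}(\Sigma\cap q)$ have sum comparable to $N$. By the divergence theorem, $|\int_{\Sigma\cap q}\nu|\le\min\{m_q,C\ell^{n-1}\}$. Keeping only pairs of points in the same cube, and using Cauchy–Schwarz,
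$$CN\bar V\ge a\,\ell^{-n-s}\sum_q\Big(m_q^2-\Big|\int_{\Sigma\cap q}\nu\Big|^2\Big)\ge c\,a\,\ell^{-s}N^2-C_\ell\,aN .$$
So $aN\le C\ell^{1/2}\bar V+C_\ell\,a$.

Insert this in (6) and absorb the multiples of $\bar V$ on the left. Letting $s\to1$, then $\ell\to0$, then $\delta\to0$, we obtain, uniformly over all the cones considered,
$$\limsup_{s\to1}\bar V\le\frac{\int(\eta')^2r^{n-2}\,dr}{\int\eta^2r^{n-4}\,dr}.$$
The infimum over $\eta$ is the Hardy constant $\frac14(n-3)^2$. ∎

## 3. Local estimates

From now on $E$ is a non-flat $s$-minimal cone, not assumed stable. We have $\|A\|\le\kappa$. Also $\kappa>0$, since $\kappa(x)=0$ would put $\partial E$ in a hyperplane. Set
$$Q=\kappa+|\nabla A|^{1/2}+|\nabla^2A|^{1/3}.$$
This function scales like an inverse length. It is locally bounded on $\Sigma$ and blows up at the vertex.

**Lemma 5.** *Let $0\in\Sigma$ and $r\le1$. Let $g:B_r'\to(-r,r)$ satisfy $g(0)=0$ and $\nabla g(0)=0$. Below, $C=C(n,\Lambda)$.*

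*(a) If $E\supset\mathcal C_r\cap\{y_n<g(y')\}$ and $\|g\|_{C^{2,1/4}}\le\Lambda$, then*
$$-r^a\Delta g(0)\ge\int_{\mathbb R^n\setminus\mathcal C_r}(\mathbf 1_E-\mathbf 1_{\{y_n<0\}})K-Ca\|g\|_{C^{2,1/4}} .$$

*(b) If $E\cap\mathcal C_r$ is the subgraph of $g$ and $\|g\|_{C^3}\le\Lambda$, then*
$$\int_{\Sigma\cap\mathcal C_r}(1-\nu_n)K\ge r^a|A(0)|^2-Ca\|g\|_{C^3}.$$

*Proof.* By (2), $\int(\mathbf 1_E-\mathbf 1_{\{y_n<0\}})K=0$. In (a), the part of this integral over $\mathcal C_r$ is at least
$$\int_{B_r'}\int_0^{g(h)}K(h,t)\,dt\,dh=\int_{B'_r}\Big[\tfrac12D^2g(0)(h,h)+O\big(\|g\|_{C^{2,1/4}}|h|^{9/4}\big)\Big]K(h)\,dh .$$
In (b), the integrand in the variable $h$ is $[\frac12|A(0)h|^2+O(\|g\|_{C^3}|h|^3)]K(h)$. Both claims follow from (1). ∎

**Lemma 6.** *Suppose that $0\in\Sigma$, $\nu(0)=e_n$, and $Q\le\Lambda$ on $\Sigma\cap B_{1/\Lambda}$. There are $r,C>0$, depending only on $n$ and $\Lambda$, such that $E\cap\mathcal C_r$ is the subgraph of a function $g$ with $\|g\|_{C^{4,\alpha}}\le C$. Moreover, on $\Sigma\cap\mathcal C_r$,*
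$$|H|+|\nabla H|\le Ca,\qquad V\ge|A|^2-Ca,\qquad|\nabla V|\le C(1+V),\qquad\operatorname{Lip}\kappa\le C .$$

*Proof.* For small $\rho=\rho(n,\Lambda)$, the sheet through $0$ is the graph of a function $g$ on $B'_\rho$ with small gradient and $\|g\|_{C^4}\le C$. The tangent balls at its points cover the rest of $\mathcal C_\rho$. Hence $E\cap\mathcal C_\rho$ is the subgraph of $g$.

We write (2) in graph form, as in [3]. Let $\zeta$ be an even cutoff, equal to $1$ on $[-\rho/4,\rho/4]$ and supported in $(-\rho/2,\rho/2)$. Split $K(z)$ into a near and a far part with the factor $\zeta(|z'|)\zeta(z_n)$. The convolution of $\sigma$ with the far part is $O(a)$, as are all its derivatives. In the near part, integrate vertically and symmetrize in $h$. For $|x'|<\rho/4$ this gives
$$\int G(x',h)\,\delta_hg(x')\,\zeta(|h|)K(h)\,dh=\Xi(x'),\qquad\|\Xi\|_{C^3}\le Ca. \tag{7}$$
Here $G(x',h)$ is the average of $(1+q^2)^{-(n+s)/2}$ over $q$ between the two slopes $\pm(g(x'\pm h)-g(x'))/|h|$. Thus $G$ is close to $1$, and its $x'$-derivatives up to order three are bounded.

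Differentiate (7) three times. The terms in which a derivative falls on $G$ are bounded, because $|\delta_hD^ig|\le C|h|^2$ for $i\le2$. So (B) applies to a cutoff of $D^3g$, with coefficient $G\zeta+1-\zeta$. This gives the $C^{4,\alpha}$ bound.

At the origin, $G=1+O(|h|^2)$ and $\nabla_{x'}G=O(|h|)$. Taylor expansion in (7) and in its first derivative therefore gives $|\Delta g(0)|+|\nabla\Delta g(0)|\le Ca$. This is the bound on $H$ and $\nabla H$ at $0$. Lemma 5(b) gives $V(0)\ge|A(0)|^2-Ca$. Recentering gives the same bounds at nearby points.

Split $V$ in the same way. The near part, written as an integral in $h$, has gradient at most $C\int_{B'_\rho}|h|^2K\le C$. The gradient of the far part is at most $C\int_{\Sigma\setminus B_{\rho/4}(x)}K(y-x)\,dy$. By Lemma 4, applied to $K$ truncated at its value on $\partial B_{\rho/4}$, this is at most $C(1+V(x))$.

Finally, $\kappa$ is a supremum of uniformly Lipschitz functions of $x'\in B'_{\rho/8}$. These are the quotients in (4) with $y\notin\mathcal C_{\rho/4}$ fixed, and those with $y=(x'+h,g(x'+h))$ for fixed $0<|h|<\rho/2$. ∎

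Consider a sequence of cones $E_j$ with $s_j\to1$. We often omit the index $j$. If $Q$ is locally uniformly bounded in an open set $\Omega$, Lemma 6 gives a subsequence that *converges smoothly* in $\Omega$. By this we mean that $\partial E_j$ converges locally in $C^4$, with multiplicity one, to a properly embedded minimal hypersurface $M\subset\Omega$, possibly empty.

If $\Omega=\mathbb R^n$ and $M$ is a hyperplane, then $Q\to0$ locally uniformly. Indeed, distant points do not matter in (4), since the quotient is at most $2/|x-y|$.

## 4. Two tangent balls imply regularity

**Proposition 7.** *There is $C_0$ such that, for $s$ close to $1$, every non-flat $s$-minimal cone and every $x\in\Sigma$ satisfy*
$$Q\le C_0\kappa(x)\quad\text{on }\Sigma\cap B_{1/(C_0\kappa(x))}(x).$$

We use the energy of the extension as a substitute for area. Let $\omega=\nabla_yU/|\nabla_yU|$, and set
$$d\mu=\frac\pi2\,a\,z^a|\nabla_yU|^2\,dy\,dz\ \ \text{on }\{0<z<1\},\qquad\Theta(y,t)=\frac{\pi sa}4\,t^{s-n}\int_{B_t^+(y)}z^a|\nabla U|^2 .$$
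We also write $\mu$ for the projection of $\mu$ to $\mathbb R^n$. The quantity $\Theta$ is scale invariant, and nondecreasing in $t$ by (C). Differentiating $P_z$ gives
$$z|\nabla U|\le C,\qquad z|\nabla_yU|\le C\big(1+\operatorname{dist}(y,\partial E)/z\big)^{-1}. \tag{8}$$

**Lemma 8.** *Let $s_j\to1$.*

*(a) For each $X\in C_c^3(\mathbb R^n;\mathbb R^n)$, we have $\int\big(s^{-1}\operatorname{div}X-DX(\omega,\omega)\big)\,d\mu_j\to0$.*

*(b) If $\mu_j\to\mu_\infty$, $y_j\to y$ and $\mu_\infty(\partial B_t(y))=0$, then $\Theta_j(y_j,t)\to t^{1-n}\mu_\infty(B_t(y))$.*

*(c) If $\partial E_j\to M$ smoothly in $\Omega$, then $\mu_j\to\mathcal H^{n-1}|_M$ in $\Omega$.*

*Proof.* Let $\psi\in C_c^2(\mathbb R^n)$, and let $\chi(z)$ be a cutoff equal to $1$ on $[0,1]$. Use $Y=\chi(z)\,(X-\frac12z^2\nabla\psi,\ z\psi)$ in (5). For $z<1$ the terms in $U_z\nabla_yU$ cancel. By (8), the terms containing $z^2$ and the region $z>1$ contribute $O(1)$. Hence
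$$\int_{z<1}z^a\Big[(\operatorname{div}X-s\psi)|\nabla U|^2+2\psi|\nabla_yU|^2-2DX(\nabla_yU,\nabla_yU)\Big]=O(1).$$
Multiply by $a$. The choice $\psi=s^{-1}\operatorname{div}X$ gives (a). The choice $X=0$ shows that the projection of $\frac{\pi sa}4z^a|\nabla U|^2\mathbf 1_{\{z<1\}}$ has the same limit as $\mu_j$. By (8), $az^a|\nabla U|^2\to0$ locally uniformly in $\{z>0\}$. This gives (b).

For (c), write $\mu_j=\int_0^1m_{j,z}\,az^{a-1}dz$ with $m_{j,z}=\frac\pi2z|\nabla_yU_j|^2dy$. The probability measures $az^{a-1}dz$ concentrate at $0$. So it suffices to show that $m_{j,z}\to\mathcal H^{n-1}|_M$ as $j\to\infty$ and $z\to0$.

By (8), only a fixed tubular neighborhood of $\Sigma_j$ matters. There, write $y=x+zt\nu(x)$ with $x\in\Sigma_j$. The sets $(E_j-x)/z$ approach half-spaces, so $z|\nabla_yU_j|\to\frac{2}{\pi(1+t^2)}$. Since $\frac\pi2\int_{\mathbb R}\frac{4\,dt}{\pi^2(1+t^2)^2}=1$, the claim follows from (8) and dominated convergence. ∎

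*Proof of Proposition 7.* Let $r(x)$ be the largest $r$ such that $Q\le1/r$ on $\Sigma\cap B_r(x)$. If the proposition fails, there are cones $E_j$ and points $x_j$ with $s_j\to1$ and $r(x_j)\kappa(x_j)\to0$. Normalize so that $x_j=0$, $\nu(0)=e_n$ and $r(0)=1$. Then
$$Q\le1\ \text{ on }\Sigma_j\cap B_1,\qquad\sup_{\Sigma_j\cap B_2}Q>\tfrac12,\qquad\kappa(0)\to0. \tag{9}$$
Since $\partial E_j\subset\{2|y_n|\le\kappa(0)|y|^2\}$, these boundaries eventually miss every compact set disjoint from $\Pi$. In $B_1$ they converge smoothly to $\Pi\cap B_1$. By Lemma 8(c), $\mu_j\to0$ off $\Pi$, and $\mu_j\to\mathcal H^{n-1}|_\Pi$ in $B_1$. We may assume that the vertices converge to some $p\in\Pi\cup\{\infty\}$.

*Step 1: $\mu_j\to\mathcal H^{n-1}|_\Pi$ in all of $\mathbb R^n$.* Let $\varphi(y')=e^{-2n|y'|^2}$, so that $\Delta\varphi>0$ for $|y'|\ge\frac12$. Fix $L\ge\sup|D^2\varphi|$ and a small $\epsilon>0$, and put $\Phi=\varphi-\epsilon+Ly_n^2$. For every unit vector $\omega$,
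$$\Delta\Phi-D^2\Phi(\omega,\omega)=\Delta\varphi-D^2\varphi(\omega',\omega')+2L|\omega'|^2\ge\Delta\varphi .$$
Apply Lemma 8(a) to $X=\chi(y_n)\Phi_+^4\nabla\Phi$. Here $\chi=1$ on some $[-\delta,\delta]$, and $\chi$ is supported where $|y_n|<\frac12$ and $Ly_n^2<\epsilon/2$. Thus $X$ has compact support.

On $\{|y'|\ge\frac12,\ |y_n|\le\delta\}$ the integrand is at least $\Phi_+^4\Delta\varphi$, because the term containing $\nabla\Phi\otimes\nabla\Phi$ is nonnegative. The rest of the support has bounded $\mu_j$-mass. As $\epsilon$ is arbitrary, the $\mu_j$ are locally bounded.

Let $\mu_\infty$ be a subsequential limit. It is supported in $\Pi$. The fields $X=y_n\psi e_n$ give $\int\psi|\omega'|^2d\mu_j\to0$. The fields $X=\psi e_i$, $i<n$, then give $\int\partial_i\psi\,d\mu_\infty=0$. So $\mu_\infty$ is a constant multiple of $\mathcal H^{n-1}|_\Pi$. The constant is $1$, by the convergence in $B_1$.

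*Step 2: $Q$ is locally uniformly bounded in $\mathbb R^n\setminus\{p\}$.* Otherwise there is a closed ball $B\not\ni p$ such that, along a subsequence, the maximum of $Q\operatorname{dist}(\cdot,\partial B)$ over $\Sigma_j\cap B$ tends to infinity. Let it be attained at $y_j\to y\in\Pi$. Move $y_j$ to the origin and dilate by $Q_j=Q(y_j)\to\infty$.

The new cones have $Q(0)=1$, and $Q\le2$ on balls exhausting $\mathbb R^n$. A subsequence converges smoothly to a minimal hypersurface $M\ni0$. By Lemma 8, monotonicity and Step 1, for almost every $t$,
$$t^{1-n}\mathcal H^{n-1}(M\cap B_t)=\lim\Theta_j(y_j,t/Q_j)\le\lim\Theta_j(y_j,1)=|B_1'| .$$
By the classical monotonicity formula, $M$ is a hyperplane. Hence $Q(0)\to0$, a contradiction.

*Step 3.* By Step 2, $\partial E_j\to\Pi\setminus\{p\}$ smoothly in $\mathbb R^n\setminus\{p\}$. If $p=\infty$, then $Q\to0$ locally uniformly, contradicting (9).

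If $p$ is finite, then for large $j$ a translate of $E_j$ is the subgraph of a $1$-homogeneous Lipschitz function $g$, smooth away from $0$. Such a cone is flat (cf. [13]). Indeed, differentiating (2) gives
$$\operatorname{PV}\int_{\mathbb R^{n-1}}\big(\partial_ig(y')-\partial_ig(x')\big)\,K\big(y'-x',g(y')-g(x')\big)\,dy'=0 .$$
Taking $x'$ to be a maximum point of the $0$-homogeneous function $\partial_ig$ shows that $\partial_ig$ is constant. This contradicts non-flatness. ∎

## 5. The two-point inequality

Let $u$ be a $C^2$ function on $\Sigma$ near $x_0$, with $u\ge\log\kappa$ and equality at $x_0$. Suppose that the supremum defining $\kappa(x_0)$ is attained at some $y_0\ne x_0$. Then $y_0\in\Sigma$, because the quotient vanishes at the vertex. Replacing $E$ by its complement if necessary, assume that $y_0$ lies on the boundary of the inner tangent ball.

Put $\Psi=e^u$, $h=x_0-y_0$, $d=|h|$, and
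$$Z(x,y)=\tfrac12\Psi(x)|x-y|^2-\nu(x)\cdot(x-y).$$
If $Z(x,y)<0$, then $y$ lies in the inner tangent ball of radius $1/\Psi(x)$ at $x$, and so $y\in E$.

Let $\mathcal R$ be the reflection across $h^\perp$. For $y$ near $y_0$, let $\pi(y)$ be the point of $\Sigma$ near $x_0$ with the same projection to $T_{x_0}\Sigma$ as $x_0+\mathcal R(y-y_0)$. Define
$$F(y)=Z(\pi(y),y).$$
Then $F(y_0)=0$ and $\{F<0\}\subset E$.

**Lemma 9.** *We have $|\nabla F(y_0)|=1$. Let $\bar H$ be the mean curvature of $\partial\{F<0\}$ at $y_0$. Let $b=-2h^T/d^2$, where $h^T$ is the projection of $h$ to $T_{x_0}\Sigma$. Then, at $x_0$, we have $\nabla u=b-\kappa^{-1}Ab$ and*
$$\Delta u+|A|^2=|b|^2-\kappa^{-2}|Ab|^2+\kappa H+\frac2{\kappa d^2}\big(\bar H-H+\nabla H\cdot h\big). \tag{10}$$

*Proof.* At $(x_0,y_0)$ we have $\nu\cdot h=\frac12\Psi d^2$ and $\nabla_yZ=\nu-\Psi h=\mathcal R\nu$. The function $Z(\cdot,y_0)\ge0$ vanishes at $x_0$, so $\nabla_xZ=0$ there. This reads
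$$\nabla\Psi=(\Psi-A)b. \tag{11}$$
It also gives $\nabla F(y_0)=\mathcal R\nu$. For an orthonormal basis $\tau_i$ of $T_{x_0}\Sigma$,
$$\bar H=\sum_iD^2F(\mathcal R\tau_i,\mathcal R\tau_i)=\Delta_xZ+2\sum_i\partial_{\tau_i}(\nabla_yZ)\cdot\mathcal R\tau_i+(n-1)\Psi .$$
From $\Delta x=-H\nu$ and $\Delta\nu=\nabla H-|A|^2\nu$ we get
$$\Delta_xZ=\tfrac12d^2\big(\Delta\Psi+|A|^2\Psi-\Psi^2H\big)+2\nabla\Psi\cdot h+(n-1)\Psi-\nabla H\cdot h-H .$$
Also $\partial_{\tau_i}(\nabla_yZ)=-(\partial_i\Psi)h-(\Psi-A)\tau_i$. By (11),
$$\sum_i\partial_{\tau_i}(\nabla_yZ)\cdot\mathcal R\tau_i=\nabla\Psi\cdot h-(n-1)\Psi+H+\frac2{d^2}(\Psi-A)(h^T,h^T)=H-(n-1)\Psi .$$
Adding these and using (11) again,
$$\Delta\Psi+|A|^2\Psi=2(\Psi-A)(b,b)+\Psi^2H+\frac2{d^2}\big(\bar H-H+\nabla H\cdot h\big).$$
Divide by $\Psi=\kappa$ and subtract $|\nabla u|^2=|b-\kappa^{-1}Ab|^2$ to obtain (10). ∎

Let $\nabla^0u$ be the projection of $\nabla u$ onto $\ker A$. It equals the projection of $b$ onto $\ker A$. Since $\|A\|\le\kappa$,
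$$|b|^2-\kappa^{-2}|Ab|^2\ge|\nabla^0u|^2. \tag{12}$$

**Lemma 10.** *Consider graphs as in Lemma 6, with $\Lambda$ fixed and $s_j\to1$. Suppose that they converge to a minimal graph $M$, and that $\kappa_j\to\kappa>0$ uniformly. If $u\in C^2(M)$ and $\log\kappa-u$ has a local maximum at $x_0$, then*
$$\Delta u+|A|^2\ge|\nabla^0u|^2\quad\text{at }x_0 .$$

*Proof.* By an arbitrarily small change of the Hessian at $x_0$, we may assume that $u$ is smooth in the graph coordinates and that the maximum is strict. Adding a constant, we may assume that the maximum is $0$.

*Case 1: $\kappa(x_0)>\|A(x_0)\|$.* There are constants $t_j\to0$ such that $u+t_j\ge\log\kappa_j$ on a fixed neighborhood, with equality at points $x_j\to x_0$. At $x_j$ the quotient in (4) is at most $\|A(x_j)\|+C|y-x_j|$ for nearby $y$, and at most $2/|y-x_j|$ for all $y$. So the supremum is attained at a point $y_j$ with $c\le|x_j-y_j|\le C$.

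The corresponding functions $F_j$ are bounded in $C^3$ on balls of fixed radius about $y_j$. So $\{F_j=0\}$ is a graph over its tangent plane at $y_j$, with uniform bounds. Lemma 5(a) gives $\bar H\ge-Ca$, and Lemma 6 gives $|H|+|\nabla H|\le Ca$. Pass to the limit in Lemma 9 and apply (12) to the limit.

*Case 2: $\kappa(x_0)=\|A(x_0)\|$.* After changing the orientation if necessary, $A\tau=\kappa\tau$ at $x_0$ for some unit vector $\tau$. With $\Psi=e^u$, the tensor $S=\Psi-A$ is nonnegative near $x_0$, and $S\tau=0$ at $x_0$. Hence $\nabla\Psi=(\nabla A)(\tau,\tau)$ there.

Let $\gamma$ be the geodesic with $\gamma(0)=x_0$ and $\gamma'(0)=\tau$. The tangent ball condition passes to the limit, so
$$0\le\tfrac12\kappa(x_0)|x_0-\gamma(t)|^2-\nu(x_0)\cdot(x_0-\gamma(t))=-\tfrac16(\nabla_\tau A)(\tau,\tau)\,t^3+O(t^4).$$
Thus $\partial_\tau\Psi=0$. By the Codazzi equation, $(\nabla_\tau S)(\tau,b)=-\partial_b\Psi$ for every tangent vector $b$.

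Take a vector field $T$ with $T=\tau$ and $\nabla_\xi T=(\xi\cdot\tau)b$ at $x_0$. The function $S(T,T)$ has a minimum at $x_0$. Simons' identity $\Delta A=-|A|^2A$ gives
$$0\le\Delta\big(S(T,T)\big)=\Delta\Psi+|A|^2\Psi-4\partial_b\Psi+2S(b,b).$$
Choose $b=\frac12(\nabla u+\nabla^0u)$. Since $S\le2\Psi$, and $S=\Psi$ on $\ker A$,
$$4\partial_b\Psi-2S(b,b)\ge\Psi\big(|\nabla u|^2+|\nabla^0u|^2\big).$$
As $\Delta\Psi=\Psi(\Delta u+|\nabla u|^2)$, the claim follows. ∎

## 6. Proof of Theorem 2

Suppose that the theorem fails. Then there are $s_j\to1$, non-flat $s_j$-minimal cones $E_j$, and components $\Gamma_j$ of their links with $\operatorname{avg}_{\Gamma_j}V\le n-2-\varepsilon$. Fix $\beta>1$ with $\beta(n-2-\varepsilon)<n-2$, and set
$$W=\min\{V,\ n\kappa^{1+s}\},\qquad\lambda=\beta\operatorname{avg}_{\Gamma_j}W .$$
The function $W$ is locally Lipschitz and homogeneous of degree $a-2$. We pass to subsequences freely. In particular $\lambda\to\lambda_\infty<n-2$.

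### Step 1. The touching point

Solve $\Delta_{\Gamma_j}f=a(\beta W-\lambda)$ on $\Gamma_j$. Add a constant so that $f\le\kappa^{-a}$, with equality at some point. Extend $f$ to the cone over $\Gamma_j$, homogeneously of degree $a$. If $\varrho$ is the distance to the vertex, then $f\le\kappa^{-a}$ on this cone, and
$$\Delta f=a\beta W-a\lambda\varrho^{a-2}+a(n-3+a)f\varrho^{-2}.$$

These relations are invariant under dilations if $f$ is scaled as a length to the power $a$. So we may assume that the touching point is $0$, with $\kappa(0)=1$ and $\nu(0)=e_n$. Put $R=\varrho(0)$ and $v=(1-f)/a$. Then
$$\Delta v+\beta W=\lambda\varrho^{a-2}-(n-3+a)(1-av)\varrho^{-2}, \tag{13}$$
$$v\ge\frac{1-\kappa^{-a}}a,\qquad v(0)=0,\qquad\partial_\varrho v(0)=-\frac1R .$$

By Proposition 7, Lemma 6 applies on a patch of universal size about $0$. Shrinking the patch, we have $\varrho\ge c$ and $\kappa\ge\frac12$ on it. Thus $v\ge-C$, and $W$ is uniformly bounded and Lipschitz. Since $v(0)=0$, the Harnack inequality and Schauder estimates bound $v$ in $C^{2,1/2}$ on a smaller patch of universal size.

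The patches converge to a connected minimal graph $M$. The limit of $W$ is at least $|A|^2$, by Lemma 6 and $|A|^2\le n\kappa^2$. So the limits of $v$ and $\kappa$ satisfy
$$\Delta v+\beta|A|^2\le(\lambda_\infty-n+3)\varrho^{-2},\qquad v\ge\log\kappa,\qquad v(0)=\log\kappa(0)=0. \tag{14}$$
Here $\varrho^{-2}$ is read as $0$ if $R\to\infty$.

### Step 2. The limit is a slab

Suppose that $R$ has a finite limit $R_\infty$. The radial direction lies in $\ker A$, so Lemma 10 gives $\Delta v+|A|^2\ge R_\infty^{-2}$ at $0$. This contradicts (14), because $\lambda_\infty<n-2$. Hence $R\to\infty$.

Now $\Delta v\le-\beta|A|^2$ on $M$. By Lemma 10, $\log\kappa-v$ is subharmonic in the viscosity sense. It is nonpositive and vanishes at $0$, so it vanishes identically by the strong maximum principle. Lemma 10 then applies with $u=v$ at every point, and gives
$$|\nabla^0v|^2\le(1-\beta)|A|^2.$$
Thus $A=0$, $v=0$ and $\kappa=1$ on $M$.

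Call $q\in\Pi$ *good* if there are points $q_j\to q$ in the cone over $\Gamma_j$ with $\nu(q_j)\to e_n$, $\kappa(q_j)\to1$ and $v(q_j)\to0$. The origin is good. The compactness argument of Step 1 and the preceding paragraph apply at any good point. They show that a disc of universal radius about it consists of good points. So every point of $\Pi$ is good.

Using the tangent balls at the points $q_j$, we conclude that every compact subset of $\{-2<y_n<0\}$ lies in $E_j$ for large $j$. Likewise, every compact subset of $\{0<y_n<2\}$ eventually lies in the complement.

### Step 3. The terms of order $a$

We return to the cones $E_j$. Since $A(0)\to0$ and $\kappa(0)=1$, the supremum defining $\kappa(0)$ is attained at a point $y_j$ with $|y_j|\ge c$, as in Lemma 10. Taking complements and reflecting if necessary, we may assume that $y_j\in\partial B_1(-e_n)$. By Step 2, $y_j\to-2e_n$. Thus $d\to2$ and $h^T\to0$.

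Near $0$ put $u=-a^{-1}\log(1-av)$. Then $u\ge\log\kappa$, with equality at $0$. Also $u$ is bounded in $C^{2,1/2}$ and tends to $0$. At the origin, $\nabla u=\nabla v$ and $\Delta u=\Delta v+a|\nabla v|^2=\Delta v+o(a)$. Using $\lambda\le n-2$, $R^a\le1+aR$ and $R\to\infty$ in (13), we get
$$\Delta u+\beta W\le R^{-2}+o(a)\quad\text{at }0 .$$
Compare this with (10) and (12). Since $|\nabla^0u|^2\ge R^{-2}$ and $\nabla H\cdot h=\nabla H\cdot h^T=o(a)$, we obtain
$$\beta\big(W-|A|^2\big)+\Big(1-\frac2{d^2}\Big)H+\frac2{d^2}\bar H\le o(a)\quad\text{at }0. \tag{15}$$
We show that the left side is at least a positive multiple of $a$.

Let $\vartheta$ be a weak-$*$ limit of $\mathbf 1_{E_j}$. Then $0\le\vartheta\le1$, and $\vartheta=1$ on $\{-2<y_n<0\}$. Set
$$D=\{y_n<-2\},\qquad k(y)=|y|^{-n-1},\qquad\bar k(y)=k(y+2e_n),\qquad I=\int_Dk .$$
The integral of $k$ over $\{y_n=t\}$ is a constant times $t^{-2}$. Hence $2\int_D\partial_nk=I$.

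The graphs of $\Sigma_j$ near $0$ tend to $0$ in $C^3$. The functions $F_j$ are bounded in $C^{2,1/2}$ near $-2e_n$ and converge to $\frac12y_n^2+y_n$. So their zero sets, written as graphs over the tangent planes at $y_j$, tend to $0$ in $C^{2,1/4}$. Apply Lemma 5(a) at $0$ and at $y_j$, with $r$ small and fixed. The error terms are $o(a)$. Letting $j\to\infty$ and then $r\to0$, we get
$$\liminf\frac H{c_na}\ge-I+\int_D\vartheta k,\qquad\liminf\frac{\bar H}{c_na}\ge-I+\int_D\vartheta\bar k. \tag{16}$$
In the second bound we used $\int_{\{y_n>0\}}\bar k=I$. Its last integral may be $+\infty$.

Next, let $\chi(y_n)\in[0,1]$ be smooth, equal to $1$ for $y_n\le-2$ and to $0$ for $y_n\ge-1$. Since $1-\nu_n\ge-2\chi\nu_n$, the divergence theorem gives
$$\int_{\Sigma_j\setminus\mathcal C_r}(1-\nu_n)K\ge2\int_{E_j^c}\partial_n(\chi K).$$
By Lemma 5(b) and $A(0)\to0$, the part of $V(0)$ coming from $\mathcal C_r$ is at least $|A(0)|^2-o(a)$. The resulting lower bound for $V(0)$ tends to $0$, so it also holds for $W(0)=\min\{V(0),n\}$. Therefore
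$$\liminf\frac{W-|A|^2}{c_na}\ge2\int_D(1-\vartheta)\partial_nk=I-2\int_D\vartheta\,\partial_nk. \tag{17}$$

Insert (16) and (17) in (15). The terms $I$ cancel, leaving
$$\int_D\Big[2(\beta-1)(1-\vartheta)\,\partial_nk+\tfrac12\,\vartheta\,\big(k+\bar k-4\partial_nk\big)\Big]\le0. \tag{18}$$

We claim that the integrand is positive everywhere in $D$. Clearly $\partial_nk>0$. For $y\in D$ put $\xi=2|y_n|/|y|^2\in(0,1)$ and $w=1-\frac{n+1}8\xi>0$. Then
$$4\partial_nk=16(1-w)k,\qquad|y+2e_n|^2\le(1-\xi)|y|^2 .$$
Since $n+1\le8$, Bernoulli's inequality gives $(1-\xi)^{(n+1)/8}\le w$. Hence $\bar k\ge w^{-4}k$. By the inequality of arithmetic and geometric means,
$$k+\bar k-4\partial_nk\ge\big(16w+w^{-4}-15\big)k\ge\big(5\cdot256^{1/5}-15\big)k>0,$$
because $256>3^5$. This contradicts (18). Theorem 2 is proved, and with it Theorem 1. ∎
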